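\documentclass{article}
\usepackage[authoryear]{natbib}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Credible limits for a variance component\\ can be confidence limits in every design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uncertainty about a variance component is often reported through posterior quantiles. Outside balanced designs, the frequentist coverage of these quantiles has been understood only through asymptotics and simulation. We give priors whose quantiles have at least nominal coverage in every design, at every sample size and at every level. Our tool is a general theorem: if a parameter can be increased by applying a Markov kernel to the data, then the posterior tail probability under a flat or increasing prior is a valid p-value. No invariance or monotone likelihood ratio is needed. With known error covariance, as in meta-analysis, we obtain a two-sided interval for the variance component that is valid in finite samples, exact in balanced designs and asymptotically efficient. We also characterize the smooth priors whose upper limits are always valid. With unknown error variance, we obtain valid upper and lower limits for the variance ratio, and hence for heritability and the intraclass correlation.
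\end{abstract}

\section{Introduction}

A credible limit is often read as if it were a confidence limit. In location and scale models this reading is exactly right for a suitable prior. In most other models it is justified only as the sample size grows. Variance components are an awkward case, since they are often estimated from a handful of groups, where the prior matters and asymptotics say little.

In this paper we ask whether some prior makes the posterior quantiles of a variance component valid confidence limits in all unbalanced designs. We show that the answer is yes. The proof compares the posterior with the time that an auxiliary Markov chain spends at the observed data.

\subsection{Motivation}

In a random effects meta-analysis we observe independent $Y_i\sim N(\mu,\sigma_i^2+s)$, where the $\sigma_i^2$ are known and $s$ is the between-study variance. After eliminating $\mu$ and rotating, we are left with independent observations
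\begin{equation}\label{eq:canonical}
Z_i\sim N(0,\,v_i+s),\qquad i=1,\dots,n,
\end{equation}
for known $v_i>0$.

If all the $v_i$ equal $v$, then $v+s$ is a scale parameter, and the prior $1/(s+v)$ on $s>-v$ reproduces the classical chi-square interval. If the $v_i$ differ, this argument breaks down. The model is no longer a scale family, and there is no one-dimensional sufficient statistic.

One piece of structure survives. Adding independent $N(0,h)$ noise to each $Z_i$ turns data with parameter $s$ into data with parameter $s+h$, and we can do this without knowing $s$. So $s$ behaves like the time index of a Markov process. Under a flat prior, the posterior probability that the parameter exceeds $s$ is the share of the process's expected occupation of the observed point that falls after time $s$. We show that such a share is always a valid p-value.

\subsection{Our contributions}

We call a family \textbf{degrading} if each positive shift of its parameter can be produced by a Markov kernel. Theorem~\ref{thm:main} in Section~\ref{sec:degrading} shows that in a degrading family, every non-decreasing prior gives valid upper limits. We then apply this to two problems.

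\medskip
\noindent\textbf{Known error covariance} (Section~\ref{sec:known})\textbf{:} Let $v_-$ and $v_+$ be the smallest and largest $v_i$ in \eqref{eq:canonical}. The prior $1/(s+v_+)$ gives valid upper limits, as does the flat prior on $s>0$. The prior $1/(s+v_-)$ on $s>-v_-$ gives valid lower limits. The resulting interval needs only one-dimensional quadrature and attains the information bound. Among smooth priors on $s>0$, the upper limit is valid in all designs if and only if the prior density is non-decreasing. In particular, the popular uniform prior on $\sqrt s$ is not always valid.

\medskip
\noindent\textbf{Unknown error variance} (Section~\ref{sec:unknown})\textbf{:} In the mixed model with covariance $\sigma^2I+\tau^2K$, the standard prior $d\tau^2\,d\sigma^2/\sigma^2$ gives valid upper limits for $\tau^2/\sigma^2$. The guarantee holds for every $K$ and at every value of the nuisance parameters. A symmetric construction gives two-sided intervals.

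\medskip
Our results concern the variance component or the variance ratio. We do not treat intervals for fixed or random effects. We also do not obtain pointwise guarantees for $\tau^2$ itself when $\sigma^2$ is unknown, or in the presence of further unknown variance components.

\subsection{Related work}

Exact agreement between credible and confidence limits is classical in location models \citep{Lindley} and, more generally, under group invariance \citep{Severini}. Without invariance, the theory of matching priors is mostly asymptotic \citep{Welch,Datta}. \citet{Duanmu} prove that matching priors exist on compact parameter spaces, for credible regions that they construct for the purpose. Finite-sample coverage inequalities are known in some special models, including bounded location parameters \citep{Marchand} and a single Poisson count with known background, whose flat-prior limit \citep{Helene} is known to be conservative.

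For variance components, the choice of prior has been debated at length \citep{Gelman}, and coverage has been assessed by simulation \citep{Lambert,Browne,Bodnar}. We know of no earlier prior that is proved to give nominal coverage for the variance component in all unbalanced designs. Exact non-Bayesian intervals do exist. They invert a pivot \citep{Wald,Viechtbauer}, which generally loses efficiency, or they invert a test whose null distribution is computed at each parameter value \citep{Crainiceanu}.

Our proofs borrow classical tools. A degrading family is one whose shifted experiments are less informative in the sense of \citet{Blackwell}. Lemma~\ref{lem:domination} is a form of the domination principle of potential theory, and we prove it by the last-exit decomposition \citep{Chung,Kemeny}. The truncation of the scale group in Appendix~\ref{app:scale} is the device behind the Hunt--Stein theorem \citep{Lehmann}.

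\section{Degrading families}\label{sec:degrading}

In this section we state the general theorem and give some examples. Throughout the paper $\alpha\in(0,1)$, and priors may be improper.

\subsection{Posterior tails as p-values}

Let $J=(a,\infty)$, where $a=-\infty$ is allowed. Let $P_t$, $t\in J$, be distributions with densities $f_t$ relative to a $\sigma$-finite measure $m$. We assume that $f_t(x)$ is jointly measurable, and continuous in $t$ for each $x$.

\begin{definition}[Degrading family]
The family is \textbf{degrading} if for every $h>0$ there is a Markov kernel $K_h$ such that $P_tK_h=P_{t+h}$ for all $t\in J$.
\end{definition}

For a prior density $w\ge0$, the posterior tail probability is
\[
T_t(x)=\frac{\int_t^\infty w(u)f_u(x)\,du}{\int_J w(u)f_u(x)\,du}.
\]
We set $T_t(x)=1$ if the denominator is zero or infinite. The \textbf{upper limit} is $U=\inf\{t:T_t\le\alpha\}$, so that $U\le t$ exactly when $T_t\le\alpha$. An improper posterior gives $U=\infty$. The \textbf{lower limit} $L$ is defined in the same way with the parameter axis reversed.

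\begin{theorem}[Validity of upper limits]\label{thm:main}
If the family is degrading and $w$ is non-decreasing, then
\[
P_t(U\le t)=P_t(T_t\le\alpha)\le\alpha\qquad\text{for all }t\in J.
\]
\end{theorem}

The full proof is in Appendix~\ref{app:main}. To see the idea, take $w=1$, let $B=\{T_t\le\alpha\}$, and run a Markov chain that raises the parameter in small steps. If the chain is in $B$ at time $t$, then its last visit to $B$ comes at or after time $t$. Whether a visit is the last one depends on the current state and on future steps, but not on the current time. So, given that the last visit is at $x$, its time follows the posterior at $x$. For every $x\in B$, this posterior gives probability at most $\alpha$ to times after $t$.

\subsection{Examples}

\begin{example}[Location families]
If $X=t+\varepsilon$, where $\varepsilon$ has a continuous density, we take $K_h$ to be translation by $h$. The flat prior on $\mathbb R$ gives equality in Theorem~\ref{thm:main}, so the bound $\alpha$ cannot be lowered.
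\end{example}

\begin{example}[Random effects with arbitrary errors]
Let $X=\varepsilon+G$, where $G\sim N(0,t\Sigma)$ and $\varepsilon$ is an independent vector with any known bounded continuous density. Adding $N(0,h\Sigma)$ noise shows that the family is degrading. The errors may be skewed, heavy tailed or dependent. If their law is a mixture over nuisance parameters with a proper prior, then the guarantee holds on average over that prior.
\end{example}

\begin{example}[The age of a Markov chain]
Suppose we see one snapshot of a non-explosive continuous-time Markov chain on a countable state space, such as a branching process or a stochastic epidemic. If its rates and initial law are known, then the flat prior gives a valid upper limit on the time since it started.
\end{example}

\section{Known error covariance}\label{sec:known}

In this section we observe $Y\sim N(X\beta,\Sigma_0+s\Sigma_1)$. The matrices $X$, $\Sigma_0\succ0$ and $\Sigma_1\succeq0$ are known, while $\beta$ and $s\ge0$ are not.

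Let the columns of $H$ be an orthonormal basis for the orthogonal complement of the range of $X$. Under a flat prior on $X\beta$, the marginal likelihood of $s$ is the likelihood of $H^\top Y$ \citep{Harville}. We diagonalize $H^\top\Sigma_0H$ and $H^\top\Sigma_1H$ simultaneously and discard the coordinates whose law is free of $s$. This leaves model \eqref{eq:canonical}, in which the $1/v_i$ are the nonzero eigenvalues of $(H^\top\Sigma_0H)^{-1}H^\top\Sigma_1H$. We assume that $n\ge1$, and write $v_-=\min_iv_i$ and $v_+=\max_iv_i$.

Model \eqref{eq:canonical} makes sense for all $s>-v_-$, and we allow priors on this whole range. Posterior mass on negative values can be reported as an atom at zero. A valid lower limit needs such an atom, because otherwise it could never cover $s=0$.

\subsection{Valid upper and lower limits}

Adding noise is only one way to move the parameter. By combining noise with rescaling, we can move it in either direction.

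\begin{theorem}[Limits for a variance component]\label{thm:known}
In model \eqref{eq:canonical}, let $\pi\ge0$ be a prior density on $(-v_-,\infty)$, and let $s>-v_-$.
\begin{enumerate}
\item[(a)] If $\pi(r)(r+v_+)$ is non-decreasing in $r$, then $P_s(U\le s)\le\alpha$.
\item[(b)] If $\pi(r)(r+v_-)$ is non-increasing in $r$, then $P_s(L\ge s)\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N_1,\dots,N_n$ be standard normal, independent of each other and of $Z$.

For (a), put $t=\log(s+v_+)$ and $\delta_i=v_+-v_i\ge0$, so that $Z_i$ has variance $e^t-\delta_i$. The map
\[
Z_i\longmapsto e^{h/2}Z_i+\sqrt{\delta_i(e^h-1)}\,N_i
\]
does not involve $t$, and it produces independent centered normals with variances $e^{t+h}-\delta_i$. The family is therefore degrading in $t$. The prior density of $t$ is $\pi(s)(s+v_+)$, so Theorem~\ref{thm:main} applies.

For (b), put $t=-\log(s+v_-)$ and $\delta_i=v_i-v_-\ge0$, so that $Z_i$ has variance $e^{-t}+\delta_i$. The map
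\[
Z_i\longmapsto e^{-h/2}Z_i+\sqrt{\delta_i(1-e^{-h})}\,N_i
\]
produces variances $e^{-t-h}+\delta_i$. The prior density of $t$ is $\pi(s)(s+v_-)$, which is non-decreasing in $t$. Theorem~\ref{thm:main} applies again, and an upper limit for $t$ is a lower limit for $s$.
\end{proof}

Part (a) covers the flat prior on $s>0$, whose posterior is proper when $n\ge3$. The tightest limits that the theorem allows come from the two boundary priors
\[
\pi_+(s)=\frac1{s+v_+},\qquad \pi_-(s)=\frac1{s+v_-},\qquad s>-v_-.
\]
Both posteriors are proper almost surely for every $n\ge1$. Indeed, the likelihood is $O(s^{-n/2})$ at infinity, and it vanishes faster than any power of $s+v_-$ as $s\downarrow-v_-$.

\begin{corollary}[A two-sided interval]\label{cor:interval}
Let $L$ be the $\alpha$ quantile of the posterior under $\pi_-$, and let $U$ be the $1-\alpha$ quantile of the posterior under $\pi_+$. Then $P_s(L<s<U)\ge1-2\alpha$ in every design and for every $s\ge0$.
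\end{corollary}

When $v_-=v_+$, the two priors coincide and we recover the exact chi-square interval. In general, the logarithmic derivative of the Jeffreys prior $\{\sum_i(v_i+s)^{-2}\}^{1/2}$ is a weighted average of the numbers $-1/(v_i+s)$. So our two priors bracket the asymptotic matching prior of \citet{Welch}.

\subsection{The interval is efficient}

The finite-sample guarantee has no first-order cost. Let $\ell$ be the log-likelihood in \eqref{eq:canonical}, and let $z_\beta$ be the $\beta$ quantile of $N(0,1)$. At the true value $s_0$, write $I_n=\frac12\sum_i(v_i+s_0)^{-2}$ for the Fisher information and $\Delta_n=I_n^{-1/2}\ell'(s_0)$ for the standardized score.

\begin{proposition}[Efficiency]\label{prop:efficient}
Fix $s_0\ge0$, and let $n\to\infty$ with all $v_i$ in a fixed interval $[c_1,c_2]\subset(0,\infty)$. The limits in Corollary~\ref{cor:interval} satisfy
\[
\sqrt{I_n}\,(L-s_0)=\Delta_n-z_{1-\alpha}+o_P(1),\qquad
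\sqrt{I_n}\,(U-s_0)=\Delta_n+z_{1-\alpha}+o_P(1).
\]
\end{proposition}

The proof is in Appendix~\ref{app:efficient}. For comparison, the standard exact interval in meta-analysis inverts the pivot $\sum_iZ_i^2/(v_i+s)$ \citep{Viechtbauer}. With $\omega_i=1/(v_i+s_0)$, the delta method gives it an asymptotic length of $2z_{1-\alpha}\sqrt{2n}/\sum_i\omega_i$. The ratio of our length to this one is $\sum_i\omega_i/(n\sum_i\omega_i^2)^{1/2}$, which is below one unless the design is balanced.

\subsection{Which priors are valid?}

Balanced designs already show that the monotonicity conditions in Theorem~\ref{thm:known} cannot be relaxed. We prove the next result in Appendix~\ref{app:sharp}.

\begin{proposition}[Converse]\label{prop:sharp}
Let all $v_i$ equal $v$. Let $\pi$ be a prior density on $(-v,\infty)$ that is positive and differentiable at $s_0$, and suppose that
\[
\int\pi(s)\min\{s+v,(s+v)^{-1}\}^k\,ds<\infty\quad\text{for some }k>0.
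\]
If $\pi(s)(s+v)$ has a negative derivative at $s_0$, then $P_{s_0}(U\le s_0)>\alpha$ for all large $n$. If the derivative is positive, then $P_{s_0}(L\ge s_0)>\alpha$ for all large $n$.
\end{proposition}

\begin{corollary}[Characterization]\label{cor:iff}
Fix $\alpha$. Let $\pi$ be a positive, differentiable prior density on $(0,\infty)$ with $\int\pi(s)(1+s)^{-k}ds<\infty$ for some $k>0$. Its upper limit is valid at all $s>0$ in every design with $v_+\le v$ if and only if $\pi(s)(s+v)$ is non-decreasing. It is valid at all $s>0$ in every design if and only if $\pi$ is non-decreasing.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:known}(a), with $\pi$ extended by zero, because $(s+v_+)/(s+v)$ is non-decreasing when $v_+\le v$. For necessity, Proposition~\ref{prop:sharp} forces $\pi'(s)/\pi(s)\ge-1/(s+v)$ at every $s>0$. Letting $v\to\infty$ gives the second claim.
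\end{proof}

For example, the uniform prior on $\sqrt s$ has $\pi(s)=s^{-1/2}$. At any $0<s<v$, its upper limit undercovers in all large balanced designs. The same is true of half-normal and half-Cauchy priors on $\sqrt s$. Proposition~\ref{prop:sharp} only establishes that there is a shortfall, which may be small.

\section{Unknown error variance}\label{sec:unknown}

In this section the overall scale is unknown as well. Putting a prior on a nuisance parameter usually yields only coverage averaged over that prior. For a scale parameter, invariance lets us recover coverage at every value.

\subsection{Eliminating the scale}

Let $A,C\succeq0$ be known $n\times n$ matrices with $A+C\succ0$, and suppose that
\begin{equation}\label{eq:pencil}
Z\sim N\big(0,\sigma^2(A+\rho C)\big),\qquad \sigma,\rho>0.
\end{equation}
Write $V_\rho=A+\rho C$ and $Q_\rho(z)=z^\top V_\rho^{-1}z$. Under the prior $w(\rho)\sigma^{b-1}\,d\rho\,d\sigma$ with $b<n$, the marginal posterior of $\rho$ is proportional to $w(\rho)|V_\rho|^{-1/2}Q_\rho(Z)^{-(n-b)/2}$. The case $w=1$, $b=2$ gives
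\begin{equation}\label{eq:g}
g(\rho)=|V_\rho|^{-1/2}\,Q_\rho(Z)^{-(n-2)/2}.
\end{equation}

\begin{theorem}[Limits for a variance ratio]\label{thm:scale}
In model \eqref{eq:pencil}, let $n\ge3$, let $w\ge0$ be non-decreasing, and let $b\le2$. The upper limit for $\rho$ satisfies $P_{\sigma,\rho}(U\le\rho)\le\alpha$ for all $\sigma,\rho>0$.
\end{theorem}

The proof is in Appendix~\ref{app:scale}.

\subsection{Heritability and the intraclass correlation}

Now let $Y\sim N(X\beta,\sigma^2I+\tau^2K)$ with $K\succeq0$ known. As before, we pass to $Z=H^\top Y\in\mathbb R^n$, and we put $\tilde K=H^\top KH$. Heritability and the intraclass correlation are increasing functions of $\lambda=\tau^2/\sigma^2$, so limits for $\lambda$ carry over to them.

\begin{corollary}[The standard prior]\label{cor:standard}
Let $n\ge3$. Under the prior that is flat in $X\beta$, in $\tau^2>0$ and in $\log\sigma^2$, the upper limit for $\lambda$ is valid at every $\beta$, $\sigma^2>0$ and $\tau^2\ge0$.
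\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:scale} with $A=I$, $C=\tilde K$, $w=1$ and $b=2$, noting that $d\tau^2\,d\sigma/\sigma=\sigma\,d\lambda\,d\sigma$. The value $\lambda=0$ is always covered.
\end{proof}

This posterior is proper almost surely when $3\le\operatorname{rank}\tilde K<n$. That includes every one-way layout with at least four groups and some replication, however unequal the group sizes.

To handle a full-rank $\tilde K$ and to obtain lower limits, we change coordinates. Let $\xi_-<\xi_+$ be the extreme eigenvalues of $\tilde K$, and put
\[
A=\xi_+I-\tilde K,\qquad C=\tilde K-\xi_-I,\qquad \rho=\frac{1+\lambda\xi_+}{1+\lambda\xi_-}.
\]
Comparing eigenvalues shows that $\sigma^2I+\tau^2\tilde K$ is a positive multiple of $A+\rho C$. Moreover, $\rho$ is strictly increasing in $\lambda\ge0$.

\begin{corollary}[A two-sided interval for the ratio]\label{cor:ratio}
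Suppose that $A$ and $C$ both have rank at least three. Let $U$ be the $1-\alpha$ quantile of the density proportional to $g(\rho)$ on $(0,\infty)$, and let $L$ be the $\alpha$ quantile of the density proportional to $g(\rho)/\rho$. Then $P(L<\rho<U)\ge1-2\alpha$ at every parameter value.
\end{corollary}

\begin{proof}
Both $A$ and $C$ are singular. Hence, almost surely, $g(\rho)$ has order $\rho^{(\operatorname{rank}A-2)/2}$ at zero and order $\rho^{-\operatorname{rank}C/2}$ at infinity, so both densities are proper. Theorem~\ref{thm:scale} gives the upper limit. For the lower limit, exchange $A$ and $C$, which replaces $\rho$ by $1/\rho$. The kernel \eqref{eq:g} for the exchanged model equals $\rho\,g(\rho)$. Changing variables from $1/\rho$ to $\rho$ contributes a factor $\rho^{-2}$, which leaves $g(\rho)/\rho$.
\end{proof}

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

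We use two lemmas. The first is the standard fact that an increasing weight moves mass to the right.

\begin{lemma}\label{lem:weight}
Let $g,w\ge0$ be measurable functions on $J=(a,\infty)$, with $w$ finite and non-decreasing. Suppose that $0<\int_Jwg<\infty$ and $\int_t^\infty wg\le\alpha\int_Jwg$. Then $\int_t^\infty g<\infty$ and $\int_t^\infty g\le\alpha\int_Jg$.
\end{lemma}

\begin{proof}
The hypotheses give $\int_a^twg>0$, and hence $w(t)>0$. They also give
\[
(1-\alpha)\,w(t)\int_t^\infty g\le(1-\alpha)\int_t^\infty wg\le\alpha\int_a^twg\le\alpha\,w(t)\int_a^tg.
\]
The second expression is finite. Divide by $w(t)$ and rearrange.
\end{proof}

\begin{lemma}[Domination]\label{lem:domination}
Let $(\mu_u)_{u\ge0}$ and $(\nu_u)_{u>a}$ be finite measures with jointly measurable $m$-densities $p_u$ and $q_u$, where $p_0\le\liminf_{u\downarrow0}p_u$ pointwise. Suppose that for each $h>0$ a single Markov kernel $K_h$ satisfies
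\[
\mu_uK_h=\mu_{u+h}\quad\text{and}\quad\nu_uK_h=\nu_{u+h}\qquad\text{for all }u.
\]
Let $M$ be the common total mass of the $\nu_u$, and put $F=\int_0^\infty p_u\,du$ and $G=\int_a^\infty q_u\,du$. If $\gamma>0$ and $B$ is a measurable set on which $F<\infty$ and $F\le\gamma G$, then $\mu_0(B)\le\gamma M$.
\end{lemma}

\begin{proof}
The set $B$ is an increasing union of sets of finite $m$-measure on which $F$ is bounded. So we may assume that $\int_BF\,dm<\infty$.

Fix $h>0$, and let $X_0,X_1,\dots$ be a Markov chain with kernel $K_h$. Define
\[
e(x)=\mathbf 1_B(x)\,P(X_k\notin B\text{ for all }k\ge1\mid X_0=x).
\]
Start the chain from a finite measure $\eta$. By the Markov property, $\int e\,d(\eta K_h^k)$ is the mass of the paths whose last visit to $B$ is at step $k$. These events are disjoint, so
\begin{equation}\label{eq:upper}
\sum_{k\ge0}\int e\,d(\eta K_h^k)\le\text{the total mass of }\eta.
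\end{equation}
If in addition $\sum_k\eta K_h^k(B)<\infty$, then almost every path visits $B$ finitely often. Almost every path that starts in $B$ then has a last visit, so
\begin{equation}\label{eq:lower}
\eta(B)\le\sum_{k\ge0}\int e\,d(\eta K_h^k).
\end{equation}

Since $\int_0^h\sum_k\mu_{u+kh}(B)\,du=\int_BF\,dm<\infty$, inequality \eqref{eq:lower} applies to $\eta=\mu_u$ for almost every $u\in(0,h)$. Integrating over $u$, and recalling that $e$ vanishes off $B$, we get
\[
\int_0^h\mu_u(B)\,du\le\int eF\,dm\le\gamma\int eG\,dm.
\]
Next, for $a'>a$, apply \eqref{eq:upper} to $\eta=\nu_{a'+u}$ and integrate over $u\in(0,h)$. This gives $\int e\int_{a'}^\infty q_u\,du\,dm\le hM$. Letting $a'\downarrow a$ yields $\int eG\,dm\le hM$. Therefore
\[
\frac1h\int_0^h\mu_u(B)\,du\le\gamma M\qquad\text{for every }h>0.
\]
By Fatou's lemma, $\mu_0(B)\le\liminf_{u\downarrow0}\mu_u(B)$. Letting $h\downarrow0$ finishes the proof.
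\end{proof}

To prove Theorem~\ref{thm:main}, fix $t$ and let $B=\{T_t\le\alpha\}$. By Lemma~\ref{lem:weight}, on $B$ the integral $\int_t^\infty f_u\,du$ is finite and at most $\alpha\int_Jf_u\,du$. Apply Lemma~\ref{lem:domination} with $\mu_u=P_{t+u}$, $\nu_u=P_u$, $M=1$ and $\gamma=\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:scale}}\label{app:scale}

Let $\rho_0$ be the true ratio, and let $f_\rho$ be the density of $N(0,V_\rho)$. For $r\ge0$ and $z\ne0$, define
\[
G_r(z)=\int_r^\infty f_\rho(z)\,d\rho,\qquad
\Gamma_r(z)=\int_0^\infty\sigma^{2-n}G_r(z/\sigma)\,\frac{d\sigma}\sigma.
\]
Integrating over $\sigma$ first shows that $\Gamma_r(z)$ equals $\int_r^\infty g(\rho)\,d\rho$, up to a factor depending only on $n$. The posterior in the theorem is proportional to $g(\rho)$ times $w(\rho)Q_\rho(z)^{-(2-b)/2}$. This last factor is non-decreasing in $\rho$, because $Q_\rho(z)$ is non-increasing and $b\le2$. By Lemma~\ref{lem:weight}, the event $\{U\le\rho_0\}$ is almost surely contained in $\{Z\in B\}$, where
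\[
B=\{z\ne0:\ \Gamma_{\rho_0}(z)<\infty,\ \Gamma_{\rho_0}(z)\le\alpha\Gamma_0(z)\}.
\]
Each $\Gamma_r$ is homogeneous of degree $2-n$, so $B$ is a cone. We may therefore take $Z\sim N(0,V_{\rho_0})$.

\medskip
\noindent\textbf{Truncation.} Fix $\gamma>\alpha$. For $k>0$, let
\[
\Gamma_0^{k}(z)=\int_{|\log(\sigma/\|z\|)|\le k}\sigma^{2-n}G_0(z/\sigma)\,\frac{d\sigma}\sigma,\qquad
B_k=\{z\in B:\Gamma_{\rho_0}(z)\le\gamma\,\Gamma_0^k(z)\}.
\]
The function $\Gamma_0^k$ is also homogeneous of degree $2-n$, and it increases to $\Gamma_0>0$ as $k\to\infty$. So the sets $B_k$ are cones, and they increase to $B$.

\medskip
\noindent\textbf{Domination.} For $R>0$, consider the mixtures
\[
\mu_u=\int_{|\log\sigma|\le R}N(0,\sigma^2V_{\rho_0}+uC)\,\frac{d\sigma}\sigma\quad(u\ge0),\qquad
\nu_u=\int_{|\log\sigma|\le R+2k}N(0,\sigma^2A+uC)\,\frac{d\sigma}\sigma\quad(u>0).
\]
Adding $N(0,hC)$ noise advances both families by $h$. Their densities are continuous in $u$, and $\nu_u$ has mass $2(R+2k)$. In the notation of Lemma~\ref{lem:domination}, the substitutions $\rho=\rho_0+u/\sigma^2$ and $\rho=u/\sigma^2$ give
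\[
F(z)=\int_{|\log\sigma|\le R}\sigma^{2-n}G_{\rho_0}(z/\sigma)\,\frac{d\sigma}\sigma,\qquad
G(z)=\int_{|\log\sigma|\le R+2k}\sigma^{2-n}G_0(z/\sigma)\,\frac{d\sigma}\sigma.
\]
Let $B'=\{z\in B_k:|\log\|z\||\le R+k\}$. On $B'$ we have $F\le\Gamma_{\rho_0}<\infty$ and $\Gamma_{\rho_0}\le\gamma\Gamma_0^k\le\gamma G$. Lemma~\ref{lem:domination} gives
\[
\mu_0(B')\le2\gamma(R+2k).
\]

On the other hand, if $Z\in B_k$, $|\log\|Z\||\le k$ and $|\log\sigma|\le R$, then $\sigma Z\in B'$. Hence
\[
\mu_0(B')\ge2R\;P\big(Z\in B_k,\ |\log\|Z\||\le k\big).
\]
Combine the two bounds and divide by $2R$. Letting $R\to\infty$, then $k\to\infty$, and finally $\gamma\downarrow\alpha$ yields $P(Z\in B)\le\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:efficient}}\label{app:efficient}

We follow the usual proof of the Bernstein--von Mises theorem, with extra care at $s=-v_-$. Below, $c$ and $c'$ are positive constants that depend only on $c_1$, $c_2$ and $s_0$, and that may change from line to line. Let $\pi$ be either $\pi_+$ or $\pi_-$. Put $u=\sqrt{I_n}(s-s_0)$ and
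\[
R(u)=e^{\ell(s)-\ell(s_0)}\,\pi(s)/\pi(s_0),
\]
with $R=0$ outside the parameter range.

We have $I_n\asymp n$, $\Delta_n=O_P(1)$ and $\ell''(s_0)=-I_n+O_P(\sqrt n)$. Near $s_0$, we also have $\ell'''=O_P(n)$ and $(\log\pi)'=O(1)$ uniformly. So $\log R(u)=u\Delta_n-u^2/2+o_P(1)$ uniformly on compact sets. It remains to show that $\int_{|u|>k}R\,du\to0$ in probability as $n\to\infty$ and then $k\to\infty$. The posterior of $u$ is then asymptotic to $N(\Delta_n,1)$ in total variation, which gives the stated quantiles.

Choose $j$ with $v_j=v_-$, and put $Q=\sum_iZ_i^2/(v_i+s_0)$. For fixed $M$, let
\[
E=\{|Q-n|\le M\sqrt n,\ Z_j^2\ge1/n\}.
\]
Then $P_{s_0}(E)\ge1-2/M^2-o(1)$. By a change of measure,
\begin{equation}\label{eq:tail}
E_{s_0}\Big[\mathbf 1_E\int_{|u|>k}R\,du\Big]=\int_{|u|>k}P_s(E)\,\frac{\pi(s)}{\pi(s_0)}\,du.
\end{equation}
Let $d=|s-s_0|/(c_2+s_0)$, so that $d\ge c|u|/\sqrt n$. Take $n\ge M^2$, and take $k$ so large that $|u|>k$ implies $d\ge3M/\sqrt n$. We bound $P_s(E)$ in two cases.
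\begin{itemize}
\item If $s>s_0$, then under $P_s$ we have $Q\ge(1+d)\chi_n^2$. So $E$ requires $\chi_n^2\le n(1+d)^{-1/2}$.
\item If $s<s_0$, then $d<1$ and $Q\le(1-d)\chi_n^2$. So $E$ requires $\chi_n^2\ge n(1+2d/3)$.
\end{itemize}
The Chernoff bound for the chi-square tail beyond $nx$ is $(xe^{1-x})^{n/2}$. In both cases it gives $P_s(E)\le(1+d^2)^{-cn}$.

Where $s+v_-\ge c_1/2$, the prior ratio is bounded. For large $n$, Bernoulli's inequality then bounds this part of \eqref{eq:tail} by $c'\int_{|u|>k}(1+cu^2)^{-1}du$, which vanishes as $k\to\infty$.

Where $s+v_-<c_1/2$, we have $d\ge c$, and so $P_s(E)\le e^{-cn}$. Markov's inequality also gives $P_s(E)\le n(s+v_-)$. Thus $P_s(E)\le e^{-cn/2}\sqrt{n(s+v_-)}$. Since $\pi(s)\le1/(s+v_-)$, this part of \eqref{eq:tail} is $O(ne^{-cn/2})$. As $M$ is arbitrary, the claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

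Put $t=\log(s+v)$, $t_0=\log(s_0+v)$ and $w(t)=\pi(s)(s+v)$. The integrability assumption says that $\int w(t)e^{-k|t|}dt<\infty$. The statistic $y=\log(\sum_iZ_i^2/n)$ is sufficient, and $y=t+\varepsilon_n$ with $\varepsilon_n\sim\log(\chi_n^2/n)$. The density of $\varepsilon_n$ is
\[
\kappa_n(x)=a_n\exp\{-\tfrac n2(e^x-1-x)\},\qquad a_n=O(\sqrt n).
\]
For $n>2k$ the posterior is proper. Its tail $T(y)$ at $t_0$ is continuous in $y$, and it is non-decreasing because the family has a monotone likelihood ratio.

Fix $\beta\in(0,1)$, let $q_n$ be the $\beta$ quantile of $\varepsilon_n$, and put $D=q_n-\varepsilon_n$. Since $P(D>0)=\beta$, the difference $T(t_0+q_n)-\beta$ has the sign of
\[
S_n=E\big[\{w(t_0+D)-w(t_0)\}\{\mathbf 1(D>0)-\beta\}\big].
\]
Choose $\eta>0$ such that $|w(t_0+x)-w(t_0)|\le c'|x|$ for $|x|\le\eta$. For $|x|>\eta$ and large $n$, convexity of $e^x-1-x$ gives $\kappa_n(q_n-x)\le a_ne^{-cn|x|}$ for some $c>0$. So the event $|D|>\eta$ makes an exponentially small contribution to $S_n$.

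Next, $\sqrt{n/2}\,D$ is bounded in $L^2$, and it converges in law to $z_\beta-N$ with $N$ standard normal. By uniform integrability,
\[
\sqrt{n/2}\,S_n\longrightarrow w'(t_0)\,E\big[(z_\beta-N)\{\mathbf 1(N<z_\beta)-\beta\}\big]=w'(t_0)\,\phi(z_\beta),
\]
where $\phi$ is the standard normal density.

If $w'(t_0)<0$, take $\beta=\alpha$. For large $n$ we have $T(t_0+q_n)<\alpha$. Then $T(y)\le\alpha$ on a half-line that extends strictly beyond $t_0+q_n$, and this half-line has probability greater than $\alpha$. If $w'(t_0)>0$, take $\beta=1-\alpha$. The same argument shows that $P_{s_0}(T(y)\ge1-\alpha)>\alpha$ for large $n$. \qed

\end{document}
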